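\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\OO}{\mathcal O}
\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ee}{\mathbf e}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fu}{\mathfrak u}
\begin{document}
\title{Hilbert modular forms of weight $1/2$ in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F\ne\mathbb Q$ be a totally real field and let $p$ be an odd prime unramified in $F$. We prove that every Katz Hilbert modular form of parallel weight $1/2$ in characteristic $p$, of any level prime to $p$, is a sum of unary theta series. This is the analogue in positive characteristic of the theorem of Serre--Stark and Gelbart--Piatetski-Shapiro. It follows that, in contrast with weight one, all such forms lift to characteristic zero at the same level. The proof applies Hecke operators at $p$ to Jacobi forms of weight one and bounds poles by means of the expansions at all cusps. As applications, we obtain vanishing results and recurrences for Fourier coefficients modulo powers of $p$.
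\end{abstract}

\maketitle

\section{Introduction and main results}
Serre and Stark \cite{SS} proved that the holomorphic modular forms of weight $1/2$ on congruence subgroups are spanned by unary theta series. Gelbart and Piatetski-Shapiro \cite{GPS} extended this to totally real fields by representation theory, and Achimescu and Saha \cite{AS} gave explicit bases over a class of such fields. These proofs use tools that are special to characteristic zero, such as the Petersson product and the boundedness of denominators.

Modular forms in the sense of Katz are sections of line bundles, so they make sense in characteristic $p$; see Ramsey \cite{Ram} for half-integral weight. In small weight they need not be reductions of classical forms. In weight one, Mestre found forms that do not lift \cite[Appendix A]{Ed}, and Buzzard \cite{Buz} and Schaeffer \cite{Sch} found many more. This raises the question whether the Serre--Stark theorem survives in characteristic $p$. At a fixed level it does so for all but finitely many $p$, but the exceptional primes are those in the torsion of a coherent cohomology group, and the classical proofs say nothing about them. The results modulo $p$ of Bruinier \cite{Br} and of Ahlgren, Choi, and Rouse \cite{ACR} concern forms over $\mathbb Q$ that are assumed to be supported on finitely many square classes. In weight $1/2$ the main difficulty is to prove that this assumption holds. We show that no odd prime outside the level and the discriminant is exceptional.

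We first fix some notation. Let $F$ be a totally real field of degree $D\ge2$, with ring of integers $\OO$ and different $\fd$. Throughout the paper, the prime $p$ and the levels $N,N',\ldots$ satisfy
\begin{equation*}\tag{P}\label{P}
p\ge3,\qquad p\text{ is unramified in }F,\qquad p\nmid N,\qquad 8\mid N.
\end{equation*}
Put $\FF=\overline{\mathbb F}_p$ and $W=W(\FF)$, and identify an algebraic closure of $W[1/p]$ with $\mathbb C$. We write $\OO_{(p)}=\OO\otimes\ZZ_{(p)}$, $\OO_p=\OO\otimes\ZZ_p$, and $F_p=F\otimes\mathbb Q_p$. A \emph{$p$-unit} is an element of $\OO_{(p)}^\times$. Let $\ee(x)=\exp(2\pi i\Tr x)$ and $q^n=\ee(n\tau)$ for $\tau\in\mathbb H^D$, and let
\[
\Gamma(N)=\left\{\begin{pmatrix}a&b\\c&d\end{pmatrix}\in\SL_2(F):\ a,d\in1+N\OO,\ b\in N\fd^{-1},\ c\in N\fd\right\}.
\]
Let $X_N$ be the standard smooth model of $\Gamma(N)\backslash\mathbb H^D$ over $W$, let $X_N^*$ be its minimal compactification, and let $\omega$ be the line bundle of parallel weight one. The theta constants
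\[
\theta_r=\sum_{y\in r+\OO}q^{y^2}\qquad(r\in\tfrac12\OO/\OO)
\]
generate a line bundle $\lambda$ on $X_N^*$ with $\lambda^2=\omega$; see Section~\ref{sub_moduli}. We write $\theta=\theta_0$. For a $W$-algebra $R$ and $k\in\frac12\ZZ$, the space of Katz forms is
\[
M_k(N,R)=H^0(X_{N,R}^*,\lambda^{2k}),\qquad M_k(R)=\bigcup_NM_k(N,R).
\]
We identify forms of a given weight with their $q$-expansions.

Call a function $\alpha:F\to R$ \emph{tame} if it is supported on a fractional ideal and periodic modulo another, both prime to $p$. For a totally positive $p$-unit $t$, the associated unary theta series is
\[
\theta(t,\alpha)=\sum_{u\in F}\alpha(u)q^{tu^2}\in M_{1/2}(R).
\]
Our first theorem says that there are no other forms in characteristic $p$.

\begin{theorem}\label{thm_main}
Assume \eqref{P}. Every $f\in M_{1/2}(N,\FF)$ is a finite sum of series $\theta(t,\alpha)$, where $t$ is a totally positive $p$-unit and $\alpha:F\to\FF$ is tame.
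\end{theorem}

There is no condition on the class number of $F$, on the splitting type of $p$, or on the size of $p$ relative to $N$ and $D$. Our second theorem gives lifts of the same level.

\begin{theorem}\label{thm_lift}
Assume \eqref{P}. For every $m\ge1$, reduction induces an isomorphism
\[
M_{1/2}(N,W)\otimes W/p^m\ \xrightarrow{\ \sim\ }\ M_{1/2}(N,W/p^m).
\]
In particular, $\dim_\FF M_{1/2}(N,\FF)=\dim_{\mathbb C}M_{1/2}(N,\mathbb C)$, and $H^1(X_N^*,\lambda)$ is torsion-free.
\end{theorem}

Both theorems come from one periodicity statement. To $f=\sum a(n)q^n$ and a locally constant function $\xi$ on $\OO_p^\times$ we attach a series of the shape
\[
G(\xi)=\sum_{y,\,n}a(n)\,\xi\bigl(y+\sqrt{-n}\bigr)\,q^{(y^2+n)/P^2},
\]
where $P$ is a fixed power of $p$. Theorem~\ref{thm_periodic} shows that $G(\xi)$ is fixed by a power of $U_p$. To prove it, we construct an infinite chain of preimages of $G(\xi)$ out of Jacobi forms of growing index. Because $f$ has weight $1/2$, these Jacobi forms have no poles, and the expansions at all cusps then bound the poles along the chain. Hida's finiteness theorem turns periodicity into a single linear recurrence valid for all $\xi$. Comparing the algebraic numbers $y+\sqrt{-n}$ in this recurrence shows that only finitely many fields $F(\sqrt{-n})$ occur, and that $a(tu^2)$ is periodic in $u$.

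The Hecke operator at $p$ in weight one is due to Gross \cite{Gro} over $\mathbb Q$, and to the authors of \cite{ERX,DW,Di1,Di2} over totally real fields. The passage from Jacobi forms to $G(\xi)$ is similar to the liftings of Skoruppa and Zagier \cite{SZ}. The use of independence of $p$-adic exponentials is in the spirit of Sinnott \cite{Sin} and of Hida's characterization of CM families \cite{Hi2}.

Section~\ref{sec_app} states the applications. Section~\ref{sec_pre} collects the results that we quote and proves two lemmas, and Section~\ref{sec_hecke} proves the periodicity theorem. The main theorems are proved in Section~\ref{sec_main} and the applications in Section~\ref{sec_appproofs}.

\section{Applications}\label{sec_app}
\subsection{Fourier coefficients modulo prime powers}
The coefficients of a form of weight $1/2$ modulo $p^m$ obey the same rules as in characteristic zero, even at the primes above $p$.

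\begin{corollary}\label{cor_coeff}
Let $\sum a(n)q^n\in M_{1/2}(N,W/p^m)$, and let $n\in N^{-1}\OO$ be totally positive.
\begin{enumerate}
\item[(i)] If $n$ has odd valuation at a prime not dividing $N$, then $a(n)=0$.
\item[(ii)] For every $\ell\in1+N\OO$ we have $a(\ell^2n)=a(n)$.
\end{enumerate}
\end{corollary}

\subsection{Square roots of forms of weight one}
The next consequence concerns congruences between classical forms.

\begin{corollary}\label{cor_root}
Let $g\in M_k(N,W)$, where $k\in\frac12+(p-1)\ZZ$. If $g^2$ is congruent modulo $p$ to a form in $M_1(W)$, or more generally reduces to a form in $M_1(\FF)$, then $g$ is congruent modulo $p$ to a sum of unary theta series of weight $1/2$.
\end{corollary}

\section{Preliminaries and theta series}\label{sec_pre}
\subsection{Modular forms and cusp expansions}\label{sub_moduli}
We refer to \cite{Rap,Ch,FC} for the following facts. The scheme $X_N$ carries a principally polarized abelian scheme $\pi:\mathcal A\to X_N$ with complex fibres $\mathbb C^D/(\tau\OO+\fd^{-1})$. The scheme $X_N^*$ is flat and projective over $W$, with normal and geometrically irreducible fibres. Its boundary consists of finitely many cusps, and $\omega$ is ample. The group $\GL_2^+(\OO_{(p)})$ acts on the tower $(X_N)_N$ and on $\omega$ through isogenies of degree prime to $p$. This action induces the usual slash operators, up to $p$-adic units.

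The products $\theta_r\theta_{r'}$ are sections of $\omega$ with no common zero on $X_N^*$. Indeed, the $\theta_r$ are the restrictions of the second-order theta constants on the Siegel moduli space over $\ZZ[1/2]$. The line bundle $\lambda$ is defined by taking $\theta_r$ as a generator where $\theta_r^2$ is invertible. Thus half-integral weight slash operators for $\Gamma(N)$ use the factor $\theta(\gamma\tau)/\theta(\tau)$. By normality,
\begin{equation}\label{eq_criterion}
f\in M_{1/2}(\FF)\iff f/\theta\text{ is a rational function on some }X_{N,\FF},\text{ and }f^2\in M_1(\FF).
\end{equation}
Hence $M_{1/2}(\FF)$ is stable under $f(\tau)\mapsto f(t\tau)$ for totally positive $p$-units $t$.

Let $R[[q]]$ be the ring of series whose exponents are zero or totally positive and lie in some fractional ideal. Let $\mathcal K$ be the fraction field of $W[[q]]$. We write $|\cdot|$ for the Gauss norm on $\mathcal K$, and on its analogues over finite extensions of $W$. By the $q$-expansion principle, a quotient $g$ of holomorphic forms of level $N$ is defined over $W[1/p]$ if and only if its expansion lies in $\mathcal K$. In that case $g$ is regular at the generic point of $X_{N,\FF}$ if and only if $|g|\le1$.

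Let $H\in M_{p-1}(\FF)$ be the Hasse invariant, whose expansions are all equal to $1$. Given $f\in M_{1/2}(N,\FF)$, Serre vanishing provides, for large $\kappa$, forms
\begin{equation}\label{eq_lifts}
f_1\in M_{1/2+\kappa(p-1)}(N,W),\qquad E\in M_{\kappa(p-1)}(N,W)
\end{equation}
lifting $fH^\kappa$ and $H^\kappa$.

\subsection{Transformation laws}\label{sub_theta}
We use the theta transformation formula in the language of the Weil representation \cite{We,Sh}. Fix a totally positive $p$-unit $t$ and a Schwartz function $b$ on the finite adeles away from $p$. For a Schwartz function $\varphi$ on $F_p$, consider $\sum_{y\in F}b(y)\varphi(y)q^{ty^2}$. If $N$ is sufficiently divisible in terms of $t$ and $b$, then $\Gamma(N)$ acts on these series through the Weil representation of $\SL_2(\OO_p)$ on $\varphi$.

We record a special case. Let $g$ be a holomorphic form of level $N$, and let $j\ge1$. Let $\gamma\in\Gamma(N)$ have upper left entry $v$ and lower left entry divisible by a sufficiently high power of $p$. For $n_0,y_0\in\OO/p^j$, write $g_{n_0}$ for the part of $g$ with exponents congruent to $n_0$, and $\theta^{y_0}$ for the above series with $\varphi=\mathbf 1_{y_0+p^j\OO_p}$. Then
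\begin{equation}\label{eq_diamond}
g_{n_0}|\gamma=g_{v^2n_0},\qquad \theta^{y_0}|\gamma=\theta^{vy_0}.
\end{equation}
The first identity follows as usual by writing $g_{n_0}$ as a combination of translates of $g$.

\subsection{Operators at \texorpdfstring{$p$}{p}}
We need three known results.

\medskip\noindent\textbf{(A) Hecke operators in weight one.}
Let $\mathcal G_N$ be the group defined like $\Gamma(N)$, with $\OO$ and $\fd$ replaced by $\OO[1/p]$ and $\fd[1/p]$. It is dense in $\SL_2(F_p)$ and meets $\SL_2(\OO_p)$ in $\Gamma(N)$. For a power $M$ of $p$, put
\[
\mathcal C_M=\Gamma(N)\backslash\{\gamma\in\mathcal G_N:M\gamma\in\mathrm M_2(\OO_p)\},\qquad
T_Mg=M^{-D}\sum_{\gamma\in\mathcal C_M}g|_1\gamma.
\]
Up to a central operator, this is the Hecke operator of index $M^2$. If $N\mid N'$, representatives for level $N'$ are also representatives for level $N$.

\emph{Let $g=g_1/E$ have weight one, where $g_1\in M_{1+\kappa(p-1)}(N,W)$ and $E$ lifts $H^\kappa$. If $g$ reduces to an element of $M_1(\FF)$, then $T_Mg$ has an integral expansion and reduces to an element of $M_1(\FF)$.}

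This is the statement that the operators $T_\fp$, for $\fp\mid p$, act on Katz forms of parallel weight one by the classical formula on $q$-expansions. See \cite{ERX,DW}, and \cite{Di1,Di2} for arbitrary level prime to $p$. These papers work on Shimura varieties for $\GL_2$. By Chevalley's theorem on units, a form on $X_N$ defines a form on one component of such a variety of deeper level prime to $p$, and we extend it by zero.

\medskip\noindent\textbf{(B) The Igusa tower.}
Let $\mathbb V_N$ be the ring of functions on the Igusa tower over the ordinary locus of $X_{N,\FF}$. Let $P>1$ be a power of $p$ with $P\equiv1\pmod N$, and put
\[
U\Bigl(\sum c(n)q^n\Bigr)=\sum_{n\in\OO_{(p)}}c(P^2n)q^n.
\]
We call a series \emph{periodic} if it is fixed by a positive power of $U$.

\emph{The $q$-expansion map is injective on $\mathbb V_N$, and $\OO_p^\times$ acts on $\mathbb V_N$. A holomorphic form of integral weight $k$ on $\Gamma(N)\cap\Gamma_1(p^j)$ with expansion in $W[[q]]$ reduces to an element of $\mathbb V_N$. On such reductions, $v\in\OO_p^\times$ acts as $\Nm(v)^k$ times the diamond operator. The periodic elements of $\mathbb V_N$ on which each $v$ acts by $\Nm(v)$ form a finite-dimensional space.}

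See \cite[\S1]{Ka}, \cite[\S\S4--5]{DR}, and \cite[Chapter 4]{Hi1}. The last assertion is Hida's finiteness theorem. The eigenspace in question consists of the sections of $\omega$ on the ordinary locus, and $U$ divides their pole order along $H=0$ by $P^2$, up to a bounded error.

\medskip\noindent\textbf{(C) Partial theta operators.}
Forms over $\FF$ of arbitrary integral weight $(k_\sigma)$ are indexed by the homomorphisms $\sigma:\OO\to\FF$. We write $\sigma\mid\fp$ if $\ker\sigma=\fp$.

\emph{For $\sigma\mid\fp$ there is an operator $\Theta_\sigma$ that multiplies the coefficient of $q^n$ by $\sigma(n)$ and changes only the components of the weight above $\fp$. If $\Theta_\sigma g=0$ and $p\nmid k_\sigma$, then $g$ is divisible by the partial Hasse invariant $H_\sigma$ \textup{\cite{AG,DS}}. The divisors of the $H_\sigma$ have no common components, and $\prod_{\sigma\mid\fp}H_\sigma$ has weight $p-1$ at each $\sigma\mid\fp$ \textup{\cite{Go}}. The weight of a nonzero form lies in the cone spanned by the weights of the $H_\sigma$ \textup{\cite{DK}}; in particular, $\sum_{\sigma\mid\fp}k_\sigma\ge0$ for each $\fp$.}

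\begin{lemma}\label{lem_units}
If $f\in M_{1/2}(\FF)$ has zero coefficient at every $p$-unit, then $f=0$.
\end{lemma}
\begin{proof}
Suppose that $f\ne0$. Choose a minimal set $\Sigma$ of primes above $p$ such that every exponent of $f$ is divisible by a member of $\Sigma$, and fix $\fp\in\Sigma$. Apply to $f\theta_r^p$ one operator $\Theta_\sigma$ for each of the other primes in $\Sigma$. The result has expansion $f'\theta_r^p$, where $f'$ is nonzero, independent of $r$, and supported on multiples of $\fp$. Since the $\theta_r$ have no common zero, $g=(f'\theta_r^p)^2/\theta_r^{2p}$ is a regular form. For each $\sigma\mid\fp$ it has $k_\sigma=1$ and $\Theta_\sigma g=0$. By (C), it is divisible by $\prod_{\sigma\mid\fp}H_\sigma$. The quotient has weight $2-p<0$ at every $\sigma\mid\fp$, contrary to (C).
\end{proof}

\subsection{Jacobi forms}
Let $\mathcal L$ be the pullback of the Poincar\'e bundle to $\mathcal A$ along the graph of the polarization. Over $\mathbb C$, meromorphic sections of the vector bundle
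\[
\mathcal J_M=\omega\otimes\pi_*\mathcal L^{M^2}
\]
are Jacobi forms $\Phi(\tau,z)$ of weight one and index $M^2$, meromorphic in $\tau$; compare \cite{EZ}. Such a form has a unique decomposition
\begin{equation}\label{eq_decomposition}
\Phi=\sum_{r\in(2M)^{-1}\OO/M\OO}F_r(\tau)\,\vartheta_{M,r}(\tau,z),\qquad
\vartheta_{M,r}=\sum_{y\in r+M\OO}q^{y^2}\ee(2Myz).
\end{equation}
For $\mathbf v=(v_1,v_2)\in\OO_{(p)}^2$, define the \emph{torsion value}
\[
\Phi[\mathbf v](\tau)=\ee(M^2v_1z)\,\Phi(\tau,z)\big|_{z=v_1\tau+v_2}.
\]
The pullback of $\mathcal L$ along a torsion section of order prime to $p$ has a canonically trivial power of exponent prime to $p$, and the exponential factor is a root of this trivialization. Thus $\Phi[\mathbf v]$ is the pullback of $\Phi$ along that section, in a trivialization defined over $W$ on some $X_{N'}$.

\begin{lemma}\label{lem_jacobi}
\begin{enumerate}
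\item[(i)] A rational section of $\mathcal J_M$ on $X_N$, or on $X_{N,\FF}$, is regular at a point of codimension one if and only if all its torsion values are regular above that point.
\item[(ii)] If $\Phi$ is a rational section on $X_N$, then $F_r\in\mathcal K$ and $\max_r|F_r|=\max_{\mathbf v}|\Phi[\mathbf v]|$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), suppose that the torsion values are regular but the section has a pole. Multiply it by the least power of a uniformizer that makes it regular. Formation of $\pi_*\mathcal L^{M^2}$ commutes with base change, so we obtain a nonzero section on the fibre of $\mathcal A$ at the point. It vanishes at all torsion points of order prime to $p$, which is impossible because they are Zariski dense. The converse is clear.

For (ii), note that $\vartheta_{M,r}[\mathbf v]\in W[[q]]$. It suffices to show that the vectors $(\vartheta_{M,r}[\mathbf v])_{\mathbf v}$ remain linearly independent over $\FF[[q]]$ after reduction. Suppose that $\sum_rg_r\vartheta_{M,r}[0,v_2]=0$ for all $v_2$. Each coefficient of this series is a finite combination of the characters $v_2\mapsto\ee(2Myv_2)$ of $\OO_{(p)}$. These are distinct modulo $p$, and hence independent. It follows that every $g_r$ is zero.
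\end{proof}

\section{Hecke operators at \texorpdfstring{$p$}{p}}\label{sec_hecke}
In this section, $f=\sum a(n)q^n\in M_{1/2}(N,\FF)$ has all its exponents in $16\OO$. We enlarge $N$ so that Section~\ref{sub_theta} applies to the series $\sum_{y\in1+4\OO[1/p]}\varphi(y)q^{y^2}$. Fix $P=p^h>1$ with $P\equiv1\pmod N$, and define $U$ as in (B).

Let $\mathcal X$ be the set of pairs $(y,n)$ such that $y\in1+4\OO$ is a $p$-unit, $n\in16\OO$ is totally positive, and $P^2\mid y^2+n$. For such a pair, let $\sqrt{-n}\in\OO_p$ be the square root congruent to $y$ modulo $p$. For a locally constant function $\xi:\OO_p^\times\to\FF$, put
\begin{equation}\label{eq_G}
G(\xi)=\sum_{(y,n)\in\mathcal X}a(n)\,\xi\bigl(y+\sqrt{-n}\bigr)\,q^{(y^2+n)/P^2}.
\end{equation}
Each coefficient is a finite sum, because $n$ is totally positive.

\begin{theorem}\label{thm_periodic}
The series $G(\xi)$ is periodic for every $\xi$.
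\end{theorem}

We first construct the Jacobi forms used in the proof. Below, $\fs$ denotes an invertible fractional ideal of $\OO_p$, and we identify $P^{-m}\OO/P^m\OO$ with $P^{-m}\OO_p/P^m\OO_p$.

\begin{proposition}\label{prop_jacobi}
There are functions $A_\fs:F\to W$ satisfying
\begin{equation}\label{eq_A}
A_{P\fs}(P^2\nu)=A_\fs(\nu),\qquad A_{\OO_p}(\nu)\equiv a(\nu)\pmod p,
\end{equation}
with the following property. For each $m\ge1$ there is a rational section $\Phi_m$ of $\mathcal J_{P^m}$ on $X_N$ whose reduction is defined and is regular on all of $X_{N,\FF}$, and whose components at $r\in P^{-m}\OO/P^m\OO$ are
\begin{equation}\label{eq_components}
F_r=\sum_{\substack{P^m\OO_p\subseteq\fs\subseteq P^{-m}\OO_p\\ r\in\fs}}\ \ \sum_{\substack{\nu\in F\\ \nu+r^2\in P^m\fs}}A_\fs(\nu)q^\nu.
\end{equation}
\end{proposition}
\begin{proof}
With $f_1$ and $E$ as in \eqref{eq_lifts}, let $\Phi_0=(f_1/E)\,\vartheta_{1,0}$. It has weight one and index one. For $\gamma\in\SL_2(F)$ with lower row $(c,d)$, write
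\[
(\Phi_0|\gamma)(\tau,z)=\Nm(c\tau+d)^{-1}\ee\Bigl(\frac{-cz^2}{c\tau+d}\Bigr)\Phi_0\Bigl(\gamma\tau,\frac z{c\tau+d}\Bigr).
\]
Put $M=P^m$ and
\[
\Phi_m(\tau,z)=M^{-D}\sum_{\gamma\in\mathcal C_M}(\Phi_0|\gamma)(\tau,Mz).
\]
This is the index-raising operator of \cite[\S4]{EZ}, so $\Phi_m$ is a meromorphic Jacobi form of weight one and index $M^2$ on $\Gamma(N)$.

Direct substitution gives $(\Phi_0|\gamma)[\mathbf v]=\Phi_0[\mathbf v\gamma^{-1}]\,|_1\gamma$. Fix $\mathbf v\in\OO_{(p)}^2$, and choose the representatives $\gamma$ in $\mathcal G_{N'}$ with $N'$ sufficiently divisible. Since $M\gamma^{-1}$ is integral at $p$, we then have $\Phi_0[M\mathbf v\gamma^{-1}]=\Phi_0[M\mathbf v]$. Therefore
\[
\Phi_m[\mathbf v]=T_M\bigl(\Phi_0[M\mathbf v]\bigr).
\]
Now $\Phi_0[M\mathbf v]$ reduces to the product of $f$ and a unary theta series, which lies in $M_1(\FF)$. By (A), every torsion value of $\Phi_m$ has an integral expansion and reduces to an element of $M_1(\FF)$. Finitely many torsion values determine $\Phi_m$ by linear algebra, so $\Phi_m$ is a rational section on $X_N$. Lemma~\ref{lem_jacobi}(i), applied first on $X_N$ and then on $X_{N,\FF}$, shows that its reduction is defined and regular.

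It remains to compute the components. For each $\fs$ choose a totally positive generator $s\in F$. By strong approximation, choose $\gamma_\fs\in\SL_2(\OO_{(p)})$ with $\gamma_\fs\diag(s,s^{-1})\in\mathcal G_N$. Since $\diag(P,P^{-1})\in\mathcal G_N$, we may attach the pair $(Ps,\gamma_\fs)$ to $P\fs$, and the pair $(1,1)$ to $\OO_p$. The set $\mathcal C_M$ is represented by the matrices
\[
\gamma_\fs\begin{pmatrix}s&0\\0&s^{-1}\end{pmatrix}\begin{pmatrix}1&\beta\\0&1\end{pmatrix},
\qquad M\OO_p\subseteq\fs\subseteq M^{-1}\OO_p,
\]
where $\beta\in N\fd^{-1}[1/p]$ runs over representatives of $M^{-1}\fs^{-1}/\fs^{-2}$. By the theta transformation formula and the $q$-expansion principle,
\[
\Phi_0|\gamma_\fs=\Bigl(\sum_na_\fs(n)q^n\Bigr)\sum_yb_\fs(y)q^{y^2}\ee(2yz),
\]
with $a_\fs(n)\in W$ and a tame function $b_\fs:F\to W$. The diagonal matrix contributes the factor $\Nm(s)$ and replaces $(\tau,z)$ by $(s^2\tau,sz)$. The sum over $\beta$ keeps the exponents in $M\fs$ and contributes the factor $M^D/\Nm(\fs)$. With the unit $\epsilon_\fs=\Nm(s)/\Nm(\fs)$, we obtain
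\[
\Phi_m=\sum_\fs\epsilon_\fs\sum_{\nu+y^2\in M\fs}a_\fs(\nu/s^2)\,b_\fs(y/s)\,q^{\nu+y^2}\ee(2Myz).
\]
To read off $F_r$, take a representative $y$ of $r$ that is highly divisible at the primes away from $p$. Then $b_\fs(y/s)$ equals $b_\fs(0)$ if $r\in\fs$, and is zero otherwise. This gives \eqref{eq_components} with $A_\fs(\nu)=\epsilon_\fs b_\fs(0)a_\fs(\nu/s^2)$, and \eqref{eq_A} follows from our choices.
\end{proof}

Now fix $\xi$. Lift it to a locally constant function with values in $W$, extend it by zero to $F_p$, and choose $i\ge1$ so that it has period $P^i\OO_p$. For each integer $e\le1$, put $m=i+2-e$ and
\[
\varphi_e(y,r)=\xi\bigl(P^e(y+r)\bigr)\,\mathbf 1_{P^e\OO_p}(y-r)\qquad(y,r\in F_p).
\]
As a function of $r$, this is supported on $P^{-|e|}\OO_p$ and has period $P^{m-1}\OO_p$. Let $G_e\in\FF[[q]]$ be the reduction of
\begin{equation}\label{eq_pairing}
\langle\Phi_m,\varphi_e\rangle=\sum_{r\in P^{-m}\OO/P^m\OO}F_r\sum_{y\in1+4\OO[1/p]}\varphi_e(y,r)q^{y^2}.
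\end{equation}

\begin{lemma}\label{lem_chain}
We have $G_1=G(\xi)$, and $UG_e=G_{e+1}$ for all $e\le0$.
\end{lemma}
\begin{proof}
For $\fs\supseteq P^m\OO_p$, consider the series
\[
G_{e,\fs}=\sum_{y\in1+4\OO[1/p]}\ \sum_{r\in\fs/P^m\OO_p}\ \sum_{\nu+r^2\in P^m\fs}\varphi_e(y,r)A_\fs(\nu)q^{\nu+y^2}\pmod p.
\]
We claim that it vanishes unless $\fs\subseteq P^{-|e|}\OO_p$. Otherwise there is a prime $\mathfrak q\mid p$ with $v_{\mathfrak q}(\fs)<-h|e|$. If $r\in\fs\cap P^{-|e|}\OO_p$ and $w\in P^m\mathfrak q^{-1}\OO_p$, then $w\in\fs$ and $2rw+w^2\in P^m\fs$. So the summand is invariant under $r\mapsto r+w$, and the sum over $r$ is divisible by $\Nm(\mathfrak q)$. This proves the claim. By \eqref{eq_components}, $G_e$ is therefore the sum of the $G_{e,\fs}$ over all $\fs\supseteq P^m\OO_p$.

Let $e\le0$. The ideals that contribute satisfy $P^m\fs\subseteq P^2\OO_p$, so $\nu+y^2\equiv(y+r)(y-r)\pmod{P^2}$. On the support of $\varphi_e$, the exponent is thus divisible by $P^2$ exactly when $y-r\in P^{e+2}\OO_p$. Substitute
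\[
(\fs,r,y,\nu)=(P\fs',Pr',Py',P^2\nu').
\]
This replaces $m$ by $m-1$, and it preserves the range of $y$ because $P\equiv1\pmod4$. By \eqref{eq_A}, we obtain $UG_e=G_{e+1}$.

For $e=1$, the support of $\varphi_1$ forces $y,r\in P^{-1}\OO_p^\times$. Hence only $\fs=P^{-1}\OO_p$ contributes, and $A_\fs(\nu)\equiv a(P^2\nu)$. Put $n=P^2\nu$, $y'=Py$, and $r'=Pr$. Then $r'$ runs over the classes modulo $P^{m+1}$ satisfying
\[
r'^2\equiv-n\pmod{P^{m+1}},\qquad r'\equiv y'\pmod{P^2}.
\]
By Hensel's lemma there is one such class if $P^2\mid y'^2+n$, and none otherwise. This gives \eqref{eq_G}.
\end{proof}

\begin{lemma}\label{lem_bounded}
The series $G_e$, for $e\le1$, span a finite-dimensional space over $\FF$.
\end{lemma}
\begin{proof}
Let $\Phi$ be any rational section of $\mathcal J_{P^m}$ on $X_N$, and define $\langle\Phi,\varphi\rangle$ as in \eqref{eq_pairing}. The index set in \eqref{eq_decomposition} is the direct sum of its $2$-part and $P^{-m}\OO/P^m\OO$, and $\Gamma(N)$ acts trivially on the Weil representation of the $2$-part. So the components $F_r$ in \eqref{eq_pairing} transform with weight $1/2$ under the dual of the Weil representation at $p$. Consequently, for $\gamma\in\Gamma(N)$,
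\begin{equation}\label{eq_equivariance}
\langle\Phi,\varphi_e\rangle|_1\gamma=\langle\Phi,\varphi_e^\gamma\rangle,
\end{equation}
where $\varphi\mapsto\varphi^\gamma$ is the Weil representation of $\SL_2(\OO_p)$ for the split form $y^2-r^2$.

Use the coordinates $x=y+r$ and $x'=y-r$. After Fourier transformation in $x'$, this representation becomes the linear action of $\SL_2(\OO_p)$ on $F_p^2$. The transform of $\varphi_e$ is
\[
(x,w)\longmapsto P^{-eD}\,\xi(P^ex)\,\mathbf 1_{\OO_p}(P^ew).
\]
This function and all its translates by $\SL_2(\OO_p)$ are functions on $(P^{-e}\OO_p/P^{i-e}\OO_p)^2$. Hence $\varphi_e$ is fixed by the matrices congruent to $1$ modulo $P^i$. By Fourier inversion, $P^{iD}\varphi_e^\gamma$ takes integral values for every $\gamma$. Both conclusions are uniform in $e$.

Let $\mathcal F$ be the field of modular functions of level $NP^i$ with expansion in $\mathcal K$. Since $\mathcal K$ and $\mathbb C$ are linearly disjoint over $W[1/p]$, it is a finite extension of the function field of $X_N$. For the same reason, the conjugates of an element of $\mathcal F$ are its translates by $\Gamma(N)$. Let $\mathcal B$ be the integral closure of the structure sheaf of $X_N$ in $\mathcal F$. It is coherent. The local sections $g$ of $P^{-iD}\mathcal B$ with $|g|\le1$ have reductions in the fraction field of $\FF[[q]]$. These reductions form a coherent torsion-free sheaf $\mathcal I$ on $X_{N,\FF}$, which does not depend on $e$.

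Let $\eta$ be a point of codimension one on $X_{N,\FF}$, let $R_\eta$ be the local ring of $X_N$ at $\eta$, and let $\omega_\eta$ generate $\omega$ over $R_\eta$. By Proposition~\ref{prop_jacobi}, the reduction of $\Phi_m$ is regular at $\eta$, so it lifts to a section $\Phi$ of $\mathcal J_{P^m}$ over $R_\eta$. By Lemma~\ref{lem_jacobi}, the components of $\Phi$ have norm at most $1$ and have the same reductions as those of $\Phi_m$. Thus
\[
g=\langle\Phi,\varphi_e\rangle/\omega_\eta\in\mathcal F
\]
satisfies $|g|\le1$ and reduces to $G_e/\omega_\eta$.

Consider the coefficients of the minimal polynomial of $P^{iD}g$. By \eqref{eq_equivariance}, all conjugates of $P^{iD}g$ have norm at most $1$, so these coefficients have no pole along the special fibre. In characteristic zero the conjugates are holomorphic wherever $\Phi/\omega_\eta$ is, so the coefficients have no horizontal pole through $\eta$. As $R_\eta$ is normal, they lie in $R_\eta$. Hence $G_e$ lies in the stalk of $\omega\otimes\mathcal I$ at $\eta$.

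This holds for every $\eta$, so each $G_e$ is a global section of the reflexive hull of $\omega\otimes\mathcal I$. That sheaf has a finite-dimensional space of sections, because $X_{N,\FF}$ has a normal projective compactification with boundary of codimension $D\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_periodic}]
Let $V_e$ be the span of the $G_{e'}$ with $e'\le e$. By Lemma~\ref{lem_bounded}, we have $V_e=V_{e+1}$ for some $e\le0$. By Lemma~\ref{lem_chain}, $U$ maps this space onto itself, and it contains $G_1=G(\xi)$. An automorphism of a finite-dimensional space over $\overline{\mathbb F}_p$ has finite order.
\end{proof}

\section{Proofs of the main results}\label{sec_main}
\subsection{A linear recurrence}
We keep the notation of Section~\ref{sec_hecke} and fix a prime $\fp\mid p$. The algebraic elements of $\OO_\fp^\times$ form a countable set. So we can compose the $\fp$-adic logarithm with a linear form to obtain a continuous homomorphism $L:\OO_\fp^\times\to\ZZ_p$ whose kernel contains no algebraic element other than roots of unity. Put
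\[
[x]=(1+T)^{L(x)}\in\Lambda=\FF[[T]].
\]
Distinct elements of the form $[x]$ are linearly independent over $\FF$, since $\Lambda/T^{p^j}=\FF[\ZZ/p^j]$.

We now identify $(y,n)\in\mathcal X$ with the algebraic number $x=y+\sqrt{-n}\in\OO_\fp^\times$, which determines the pair. Write $\bar x=y-\sqrt{-n}$ and $c(x)=a(n)$, and let
\[
\mathbf G=\sum_{x\in\mathcal X}c(x)\,[x]\,q^{x\bar x/P^2}\in\Lambda[[q]].
\]

\begin{lemma}\label{lem_recurrence}
The series $U^k\mathbf G$, for $k\ge0$, are linearly dependent over $\Lambda$.
\end{lemma}
\begin{proof}
The coefficient of each power of $T$ in $U^k\mathbf G$ has the form $U^kG(\xi)$, and is periodic by Theorem~\ref{thm_periodic}. It is the reduction of $U^{k+1}$ applied to a finite combination of products $(f_1)_{n_0}\theta^{y_0}$, in the notation of \eqref{eq_diamond}. These have weight congruent to $1$ modulo $p-1$. By (B) and \eqref{eq_diamond}, we have $U^k\mathbf G\in\mathbb V_N[[T]]$, and $v\in\OO_p^\times$ acts on this series by a scalar in $\Nm(v)+T\Lambda$ that is independent of $k$.

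Let $\rho$ be the dimension of the finite-dimensional space in (B). Suppose that $\mathbf G,\ldots,U^\rho\mathbf G$ are independent. Let $\mathcal N$ be the set of $\mathbf H\in\Lambda[[q]]$ such that some $T^j\mathbf H$ lies in their span. A nonzero minor of the matrix of coefficients bounds the required $j$. So $\mathcal N$ is free of rank $\rho+1$, and $\mathcal N/T\mathcal N$ embeds in $\FF[[q]]$.

For $\mathbf H\in\mathcal N$, the series $\mathbf H\bmod T$ is the coefficient of $T^j$ in $T^j\mathbf H$, and all lower coefficients vanish. It is therefore a periodic element of $\mathbb V_N$ on which $v$ acts by $\Nm(v)$. This gives $\rho+1\le\rho$, a contradiction.
\end{proof}

\subsection{Square classes and periodic coefficients}
\begin{proposition}\label{prop_classes}
Let $f$ be as in Section~\ref{sec_hecke}, and let $\mathcal S$ be the set of totally positive $p$-units $n$ for which $-n$ is a square in $\OO_p$.
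\begin{enumerate}
\item[(i)] The elements $n\in\mathcal S$ with $a(n)\ne0$ lie in finitely many classes modulo $F^{\times2}$.
\item[(ii)] For each $t\in\mathcal S$ there is a nonzero ideal $\mathfrak a\subseteq p\OO$ such that $a(t(u+w)^2)=a(tu^2)$ for all $p$-units $u$ and all $w\in\mathfrak a$.
\end{enumerate}
\end{proposition}
\begin{proof}
By Lemma~\ref{lem_recurrence}, there is a relation $\sum_{k\ge k_0}\lambda_kU^k\mathbf G=0$ with $\lambda_{k_0}\ne0$. By Cramer's rule, we may take each $\lambda_k$ to be a finite $\FF$-linear combination of elements $[\alpha]$ with $\alpha$ algebraic. After rescaling, $[1]$ occurs in $\lambda_{k_0}$ with coefficient $1$.

Let $x\in\mathcal X$ with $P^{2k_0+2}\mid x\bar x$. In the relation, take the coefficient of $q^{x\bar x/P^{2k_0+2}}$, and then the coefficient of $[x]$. Since $F_\fp$ has only finitely many roots of unity, the result has the form
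\begin{equation}\label{eq_relation}
\sum_{(k,\beta)}\mu_{k,\beta}\,c(\beta x)=0,\qquad\mu_{0,1}=1.
\end{equation}
Here $(k,\beta)$ runs over a finite set with $k\ge0$ and $\beta\in\OO_\fp^\times$ algebraic. This set and the constants $\mu_{k,\beta}\in\FF$ are independent of $x$. A term is included precisely when $x'=\beta x$ lies in $\mathcal X$ and $x'\bar x'=P^{2k}x\bar x$.

Choose an ideal $\mathfrak m\subseteq\OO$ prime to $2p$ such that all the $\beta$ are integral outside $2p\mathfrak m$. Let $C$ be large in terms of $k_0$, $P$, and the $\beta$. Call $x\in\mathcal X$ \emph{good} if $x\bar x$ is divisible by $p^C$ and prime to $\mathfrak m$. Every $n\in\mathcal S\cap16\OO$ belongs to a good pair, and we may prescribe the square root $\sqrt{-n}\in\OO_p$. To see this, take $y\equiv1\pmod4$ and $y\equiv\sqrt{-n}\pmod{p^C}$. At each prime dividing $\mathfrak m$, take $y\equiv1$ or $0$ according as that prime does or does not divide $n$.

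Let $x$ be good, and let $K=F(x)$, a CM field. Every prime of $F$ above $p$ splits in $K$, and exactly one of its two factors divides $x$, because $x+\bar x$ is a $p$-unit. Let $\mathfrak P$ be the product of these factors, so that $\mathfrak P^C\mid x$. We call $(K,\mathfrak P)$ the \emph{type} of $x$. The set
\[
\OO'=\OO+\{w\in\OO_K:\bar w=-w\}
\]
is an order of $2$-power index in $\OO_K$. The conditions $y\in1+4\OO$ and $n\in16\OO$ say that $x\in1+4\OO'$.

We determine which terms are included in \eqref{eq_relation}. Suppose first that $x'=\beta x$ generates a field $K'\ne K$. Let $\iota$ be the nontrivial automorphism of $KK'/K'$. Then $\bar x/x=\beta/\iota(\beta)$. The right side lies in a fixed finite set, whereas the left side has valuation at least $C$ in $F_\fp$. This is impossible for large $C$. Hence $\beta\in K$ and $\beta\bar\beta=P^{2k}$.

As $x$ is prime to $2\mathfrak m$, the element $\beta=x'/x$ is integral outside $p$ and lies in $1+4\OO'\otimes\ZZ_2$. As $C$ is large, $x'$ is divisible by $\mathfrak P$, and so is prime to $\overline{\mathfrak P}$. Thus
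\begin{equation}\label{eq_beta}
\beta\OO_K=\mathfrak P^{2hk},\qquad\beta\bar\beta=P^{2k},\qquad\beta\in1+4\OO'\otimes\ZZ_2.
\end{equation}
Conversely, if $\beta\in K$ satisfies \eqref{eq_beta} with $k\ge0$, then $\beta x$ is a good element of $\mathcal X$ of the same type.

The solutions of \eqref{eq_beta} with $k\in\ZZ$ form a group. A solution with $k=0$ is a root of unity congruent to $1$ modulo $4$, hence equals $1$. The group is nontrivial: if $\varpi$ generates $\mathfrak P^{hk}$ with $k>0$, it contains a power of $P^k\varpi/\bar\varpi$. So it is infinite cyclic. Let $\gamma$ be the generator with $k>0$, and note that $\gamma^j\notin F$ for $j>0$. For all good $x$ of type $(K,\mathfrak P)$, relation \eqref{eq_relation} now reads
\begin{equation}\label{eq_gamma}
c(x)+\sum_{j\ge1}\mu_j\,c(\gamma^jx)=0,
\end{equation}
where the $\mu_j$ depend only on the type, and $\mu_j=0$ unless $\gamma^j$ is one of the $\beta$.

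If $K$ is not one of the finitely many fields $F(\beta)$, then \eqref{eq_gamma} gives $c(x)=0$. This proves (i).

For (ii), fix $\sqrt{-t}\in\OO_p$. For each $p$-unit $u$ with $tu^2\in16\OO$, choose a good element $x=y+u\sqrt{-t}$ with $y\equiv u\sqrt{-t}\pmod{p^C}$. All these elements have the same type. By \eqref{eq_gamma}, the sequences $j\mapsto c(\gamma^jx)$, for $x$ good of this type, satisfy a fixed linear recurrence over $\overline{\mathbb F}_p$ with nonzero constant term. They therefore have a common period $J$. Put $\delta=\gamma^J=A+B\sqrt{-t}$, with $A,B\in F$ and $B\ne0$. For $w\in4p^C\mathfrak m$, the element $x_1=x-w\bar\delta$ is good of the same type, and $\delta x_1-\delta x\in F$. Hence
\[
a\bigl(t(u+wB)^2\bigr)=c(x_1)=c(\delta x_1)=c(\delta x)=c(x)=a(tu^2).
\]
Choose $\mathfrak a$ inside $p\OO$, inside $4p^CB\mathfrak m$, and inside the fractional ideal $\{u:tu^2\in16\OO\}$. For $u$ outside this last ideal, both sides of the asserted identity are zero.
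\end{proof}

\subsection{Theta series and lifting}
\begin{proof}[Proof of Theorem~\ref{thm_main}]
Let $f\in M_{1/2}(N,\FF)$ be arbitrary. For a series $g$, write $g^{[p]}$ for the part whose exponents are $p$-units. Apply Proposition~\ref{prop_classes} to the forms $f(16Nt_0\tau)$, where $t_0\in\OO$ runs over totally positive representatives of $\OO_p^\times/\OO_p^{\times2}$. We obtain
\[
f^{[p]}=\sum_t\sum_{u}\alpha_t(u)q^{tu^2},
\]
where $t$ runs over finitely many totally positive $p$-units in distinct square classes. Here $\alpha_t(u)=\frac12a(tu^2)$ for $p$-units $u$, and $\alpha_t(u)=0$ otherwise. Each $\alpha_t$ is supported on a fractional ideal $\fu$ prime to $p$. For some $j$ and some integer $Q$ prime to $p$, it is a function on $\fu/Q\fu\times(\OO/p^j)^\times$.

We show that $\alpha_t$ does not depend on the second coordinate. Lift the $\alpha_t$ to $W$, and let $g$ be the corresponding sum of theta series. For suitable $N'$, the forms $\theta g$ and $\theta f_1^{[p]}$ have the same reduction in $\mathbb V_{N'}$, and their weights are congruent modulo $p-1$. By \eqref{eq_diamond}, the diamond operators fix the second form. They act on the first by multiplying the second coordinate of each $\alpha_t$ by a unit. By (B), this operation leaves $\sum_t\sum_u\alpha_t(u)q^{tu^2}$ unchanged. The functions involved are even and the square classes are distinct, so each $\alpha_t$ is unchanged.

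Thus $\alpha_t$ agrees on $p$-units with a tame function $\alpha_t'$. The form $f-\sum_t\theta(t,\alpha_t')\in M_{1/2}(\FF)$ has zero coefficient at every $p$-unit, and vanishes by Lemma~\ref{lem_units}.
\end{proof}

For a totally positive $p$-unit $t$, let $\fu_t$ be the fractional ideal $\{u\in F:tu^2\in N^{-1}\OO\}$.

\begin{lemma}\label{lem_level}
Let $R$ be $W$ or $W/p^m$. Let $f=\sum_t\theta(t,\alpha_t)$, where the $t$ lie in distinct square classes and the $\alpha_t:F\to R$ are even and tame. Then $f$ is invariant under the upper and lower unipotent subgroups of $\Gamma(N)$ if and only if each $\alpha_t$ is supported on $\fu_t$ and periodic modulo $(2t\fu_t)^{-1}$.
\end{lemma}
\begin{proof}
Invariance under the upper subgroup means that the exponents of $f$ lie in $N^{-1}\OO$, which is the support condition. Invariance under the lower subgroup means that, after the transformation $\tau\mapsto-1/\tau$, the exponents lie in $N^{-1}\fd^{-2}$. By Poisson summation, this transformation replaces $\alpha_t$ by a unit multiple of its Fourier transform for the pairing $\ee(2tuu')$. So the condition is that this transform be supported on $\fu_t\fd^{-1}$. The dual lattice is $(2t\fu_t)^{-1}$. All the finite groups involved have order prime to $p$, so Fourier inversion over $R$ finishes the proof.
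\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_lift}]
Let $f\in M_{1/2}(N,\FF)$. By Theorem~\ref{thm_main}, we can write $f$ as in Lemma~\ref{lem_level}. Replace the values of the $\alpha_t$ by their Teichm\"uller lifts. This preserves supports and periods. We obtain a lift $g\in M_{1/2}(W)$ that is invariant under both unipotent subgroups of $\Gamma(N)$ and under some $\Gamma(N')$.

Locally, the two unipotent subgroups generate a group containing the principal congruence subgroup of level $N^2$. Hence $g$ is invariant under $\Gamma(N^2)$. The index $[\Gamma(N):\Gamma(N^2)]=N^{3D}$ is prime to $p$, so averaging $g$ gives a lift of $f$ in $M_{1/2}(N,W)$.

The cohomology sequence for multiplication by $p$ on $\lambda$ now shows that $H^1(X_N^*,\lambda)$ has no $p$-torsion. The sequence for $p^m$ gives the stated isomorphism, and the equality of dimensions follows by flat base change.
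\end{proof}

\section{Proofs of the applications}\label{sec_appproofs}
\begin{proof}[Proof of Corollary~\ref{cor_coeff}]
By Theorem~\ref{thm_main}, subtracting theta series from the given form leaves $p$ times an element of $M_{1/2}(W/p^{m-1})$. By induction on $m$, the form is a sum $\sum_t\theta(t,\alpha_t)$ as in Lemma~\ref{lem_level}. If $\alpha_t\ne0$, that lemma forces $(2t\fu_t)^{-1}\subseteq\fu_t$, that is, $2t\fu_t^2\supseteq\OO$. At a prime not dividing $N$ where $t$ has odd valuation, the ideal $2t\fu_t^2$ would have valuation $1$. This proves (i).

Since $t\fu_t^2\subseteq N^{-1}\OO$, we have $N\fu_t\subseteq(2t\fu_t)^{-1}$. Thus $\alpha_t(\ell u)=\alpha_t(u)$ for $u\in\fu_t$ and $\ell\in1+N\OO$, which proves (ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_root}]
Write $k=\frac12+\kappa(p-1)$, and let $f$ be the reduced expansion of $g$. Then $f/\theta$ is the expansion of the rational function $g/(\theta H^\kappa)$ on $X_{N,\FF}$, and $f^2\in M_1(\FF)$. By \eqref{eq_criterion}, we have $f\in M_{1/2}(\FF)$, so Theorem~\ref{thm_main} applies.
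\end{proof}

\section*{AI declaration}
This paper was written by Claude, an AI model. The proofs use no computer calculations.

\end{document}
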